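\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\title{An upper limit on the discovery potential of ultra-high energy
neutrino observatories for $W'$, $Z'$ gauge bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benchmark calculations indicate that heavy $W'$ and $Z'$ bosons are invisible in
ultra-high energy neutrino scattering. We derive a leading-order limit that
holds for any number of such bosons, any parton distributions, any neutrino
spectrum and any data analysis. The probability of a discovery is bounded by a
closed expression in the contact strength of the new bosons and the product of
target mass, observation time and neutrino energy flux. Interference and
regeneration are included, and the bound is optimal under its assumptions. For an
energy flux slightly above the Auger limit, even a perfect detector recording
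twenty years of interactions in the air above the Pierre Auger Observatory could
not reach sequential bosons heavier than 2.7~TeV. A second bound covers
Earth-skimming neutrinos.
\end{abstract}

\section{Introduction}

Enlarging the electroweak gauge group of the Standard Model (SM) generally
introduces heavy charged ($W'$) and neutral ($Z'$) bosons. The LHC excludes a
$W'$ with SM couplings below 6.0~TeV~\cite{ATLAS}. Ultra-high energy (UHE)
neutrinos offer larger collision energies, with $\sqrt s\simeq43$~TeV on a
nucleon at $E=1$~EeV. The Pierre Auger Observatory has searched for such
neutrinos and found no candidate in 14.7 years of data~\cite{Auger}.

Je\v{z}o et al.~\cite{Jezo} and Lyonnet~\cite{Lyonnet} studied deep inelastic
scattering (DIS) in the Sequential Standard Model (SSM) and in
$\mathrm G(221)$ models. With one set of parton distribution functions (PDFs),
they found that 4~TeV bosons change the total cross section by at most 1\%, and
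concluded that Auger cannot see them. Huang et al.~\cite{Huang} later surveyed
tree-level mediators, including gauge bosons, at future tau neutrino telescopes.
Bai, Xie and Zhou~\cite{Bai} gave likelihood forecasts for contact interactions
and for resonant $W'$ production in detectors of up to 30~km$^3$.

Each of these studies fixes the models, the PDFs and the observables. None
excludes that a better analysis could do more, and there is room for doubt. The
SSM rate at $Q^2\gg M_{W'}^2$ is four times the SM rate, a cut on Bjorken $x$
raises the integrated effect to about ten percent~\cite{Jezo}, and the PDFs at
the relevant $x$ are extrapolated. Two questions therefore remain:
\begin{enumerate}
\item How much can $W'$ and $Z'$ bosons change the differential cross sections
if the shapes of the PDFs are left arbitrary?
\item What is the largest probability with which \emph{any} analysis at a given
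observatory can discover them?
\end{enumerate}
Result~1 addresses the first question. Result~2, our main result, and Result~3
address the second.

Several ingredients are known. In the scaling parton model, the linear rise of
the Fermi cross section is governed by the quark momentum fraction~\cite{BP}.
The Cauchy--Schwarz bound on interference terms is used in Ref.~\cite{Fichet}.
Fisher information and Hellinger distances have been applied to collider
searches~\cite{Brehmer,David}, and the overlap formula in Sec.~4.1 is an instance
of the Hellinger process~\cite{JS}. A different PDF-independent bound on the
neutrino cross section, based on perturbative unitarity, appears in
Ref.~\cite{Dicus}. To our knowledge, the sum rule~(\ref{ray}) and the resulting
limits on the discovery probability are new.

\section{$W'$ and $Z'$ gauge bosons}

We work at leading order (LO). For a nucleon of mass $m_N$, let $s=2m_NE$ and
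$Q^2=xys$, and impose $Q^2\ge Q_0^2$ with $Q_0$ of order 1~GeV. The $t$-channel
exchange of any set of colorless spin-1 bosons gives
\begin{equation}
\frac{d^2\sigma}{dx\,dy}=\frac{G_F^2s}{\pi}\sum_c
x f_{a(c)}(x,Q^2)\,Y_c(y)\,|A_c(Q^2)|^2 .
\label{dis}
\end{equation}
The channel $c$ specifies the struck parton $a$, its chirality, and the outgoing
quark and lepton. For massless fermions $Y_c$ is $1$ or $(1-y)^2$, and we only use
$0\le Y_c\le1$. The SM amplitudes are $A^0_c=V_{qq'}M_W^2/(Q^2+M_W^2)$ for
charged currents (CC) and $A^0_c=g^q_{L,R}M_Z^2/(Q^2+M_Z^2)$ for neutral currents
(NC).

In the extended theory we write $A^1_c=A^0_c+A'_c$. Bosons of masses $M_j$
contribute
\begin{equation}
A'_c=\sum_j\kappa_{jc}\,\frac{M_W^2}{Q^2+M_j^2},
\end{equation}
with couplings $\kappa_{jc}$ of arbitrary sign, chirality and flavor structure.
Shifts of the $W$ and $Z$ masses and couplings due to mixing are also counted in
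$A'_c$, so the $\mathrm G(221)$ models~\cite{Hsieh} are included. We denote by
$\sigma^0$, $\sigma^1$ and $\sigma'$ the cross sections computed from $A^0$,
$A^1$ and $A'$. Thus $\sigma'$ contains no interference term.

The model enters only through its contact strength. Group the quarks into the
pairs $(u,d)$, $(\bar u,\bar d)$, $(s,\bar s)$, $(c,\bar c)$ and $(b,\bar b)$.
For $i=\mathrm{CC},\mathrm{NC}$, define
\begin{equation}
\epsilon_{i,a}^2=\sup_{Q^2}\sum_{c\in i,\ a(c)=a}|A'_c(Q^2)|^2,
\qquad
\epsilon_i^2=\max\left(\epsilon_{i,a}^2+\epsilon_{i,a'}^2\right),
\label{eps}
\end{equation}
where the maximum runs over the pairs $(a,a')$ and the incoming neutrino species.

As an example, take the SSM with a common mass $M'$ and let $r=M_W^2/M'^2$. One
member of each pair has a CC interaction, and the largest NC couplings are those
of $(s,\bar s)$. With $\sin^2\theta_W=0.231$,
\begin{equation}
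\epsilon_{\rm CC}^2=r^2,\qquad
\epsilon_{\rm NC}^2=2\left[(g_L^d)^2+(g_R^d)^2\right]\frac{M_Z^4}{M_W^4}\,r^2
=0.61\,r^2 .
\end{equation}

\section{Interactions of UHE neutrinos in matter}

The new bosons affect three classes of processes:
\begin{enumerate}
\item CC and NC DIS on nucleons.
\item Resonant $\bar\nu_ee^-\to W'$ production, called GR$'$ in
Ref.~\cite{Jezo}.
\item Non-resonant scattering on electrons.
\end{enumerate}

\subsection{Scattering on nucleons}

We assume that the PDFs are non-negative, carry total momentum one, and obey the
LO DGLAP equations~\cite{AP} above $Q_0$. Their shapes are otherwise arbitrary
and may include nuclear modifications. We take an isoscalar target with symmetric
$s$, $c$ and $b$ seas, so that the two members of each pair have equal PDFs.
Without these symmetries, $\epsilon_i^2$ should be doubled below.

\medskip\noindent\textbf{Result 1.} {\it Let
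\begin{equation}
\sigma_F(E)=\frac{G_F^2m_NE}{\pi}
=1.58\cdot10^{-38}\,{\rm cm^2}\,\frac{E}{\rm GeV}.
\end{equation}
For all $E$ and $y$, and for $i=\mathrm{CC},\mathrm{NC}$,
\begin{equation}
\frac{d\sigma'_i}{dy}\le\epsilon_i^2\sigma_F,\qquad
\left|\sqrt{\frac{d\sigma^1_i}{dy}}-\sqrt{\frac{d\sigma^0_i}{dy}}\right|
\le\epsilon_i\sqrt{\sigma_F}.
\label{res1}
\end{equation}
The total DIS cross sections satisfy
$|\sqrt{\sigma^1}-\sqrt{\sigma^0}|^2\le
(\epsilon_{\rm CC}^2+\epsilon_{\rm NC}^2)\,\sigma_F$.}

\medskip
The usual momentum sum rule holds at fixed $Q^2$. It does not apply to
Eq.~(\ref{dis}), where the $x$ integration runs along the ray $Q^2=xu$ with
$u=ys$. We first show that along every such ray
\begin{equation}
\int_{Q_0^2/u}^1dx\sum_a xf_a(x,xu)\le1 ,
\label{ray}
\end{equation}
where the sum includes the gluon.

Let $t=\ln Q^2$, and let $m(x,t)=\sum_a\int_x^1dx'\,x'f_a(x',Q^2)$ be the
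momentum carried by partons above $x$. Inserting the DGLAP equations and
exchanging the integrations gives
\begin{align}
\partial_tm
&=\frac{\alpha_s}{2\pi}\sum_b\int_x^1dx'\,x'f_b(x',Q^2)
\int_{x/x'}^1dz\,z\sum_aP_{ab}(z)\nonumber\\
&=-\frac{\alpha_s}{2\pi}\sum_b\int_x^1dx'\,x'f_b(x',Q^2)
\int_0^{x/x'}dz\,z\sum_aP_{ab}(z)\ \le\ 0 .
\end{align}
The second line uses momentum conservation, $\int_0^1dz\,z\sum_aP_{ab}=0$. The
sign follows from $P_{ab}(z)\ge0$ for $z<1$. At LO the PDFs are continuous at the
heavy-quark thresholds, and so is $m$. Along the ray,
\begin{equation}
\frac{d}{dx}\,m\big(x,\ln(xu)\big)
=-\sum_axf_a(x,xu)+\frac1x\,\partial_tm\le-\sum_axf_a(x,xu).
\end{equation}
Integrating, with $m=0$ at $x=1$ and $m\le1$ at the lower end, proves
Eq.~(\ref{ray}). Physically, evolution only moves momentum to smaller $x$, so no
momentum can cross the ray twice.

Since $Y_c\le1$ and the PDFs within a pair are equal, Eq.~(\ref{eps}) implies
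\begin{equation}
\sum_{c\in i}xf_{a(c)}Y_c|A'_c|^2\le\frac{\epsilon_i^2}{2}\sum_axf_a .
\end{equation}
Together with Eq.~(\ref{ray}), this gives the first inequality in
Eq.~(\ref{res1}). The other two statements follow from the triangle inequality
for $A^1=A^0+A'$, in the $L^2$ norm defined by the non-negative weights in
Eq.~(\ref{dis}). This proves Result~1.

The top mass can be included by slow rescaling at the scale $Q^2+m_t^2$. This
replaces $x$ by $\chi=(Q^2+m_t^2)/u$, so the PDF is evaluated on the same ray,
and the kinematic factor stays below one. Result~1 is unchanged.

\subsection{Scattering on electrons}

Let $s_e=2m_eE$. For a $W'$ of width $\Gamma$ and branching ratio
$B_e=\Gamma_e/\Gamma$, the Breit--Wigner cross section obeys
\begin{equation}
\sigma'_{\rm GR'}=\frac{24\pi s_e}{M'^2}\,
\frac{\Gamma_e\Gamma}{(s_e-M'^2)^2+M'^2\Gamma^2}
\le\frac{24\pi B_e\,s_e}{M'^4}.
\end{equation}
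With half an electron per nucleon, this is at most $22.7\,B_er^2\sigma_F$ per
nucleon. In the SSM, $B_e=1/12$ and the bound is $1.89\,r^2\sigma_F$.

Non-resonant scattering follows from Eq.~(\ref{dis}) with $xf\to\delta(1-x)$ and
$s\to s_e$. It contributes at most $(m_e/m_N)\sup\sum_c|A'_c|^2\,\sigma_F$ per
nucleon, which is below $1.1\cdot10^{-3}\,r^2\sigma_F$ in the SSM. Adding the two
square roots to allow for their interference gives a total electron contribution
of at most $1.99\,r^2\sigma_F$.

From now on, $\epsilon$ denotes any constant for which the total cross section
per nucleon satisfies
\begin{equation}
\sigma'(E)\le\epsilon^2\sigma_F(E)
\label{lin}
\end{equation}
for all energies and neutrino species. If the new bosons do not affect scattering
on electrons, one can take
$\epsilon^2=\epsilon_{\rm CC}^2+\epsilon_{\rm NC}^2$. In the SSM,
$\epsilon^2=3.6\,r^2$ covers all three classes of processes, even for a
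$\bar\nu_e$ beam tuned to the GR$'$ peak.

\section{Discovery probability}

We treat propagation as collinear. The incident flux, and everything other than
the neutrino interactions (energy losses, decays, showers, detector response and
backgrounds), are the same in both theories.

An analysis is any rule that decides from the data whether to claim a discovery.
Let $\alpha$ be the probability of a claim if the SM is true, and $\mathcal P$
the probability if the extended theory is true. A $5\sigma$ analysis has
$\alpha\le2.87\cdot10^{-7}$ at the true flux and PDFs, whether or not these are
known. Our bounds therefore also hold in the presence of nuisance parameters.

\subsection{Arbitrary detectors}

For each direction $\Omega$, consider all lines that meet the region from which a
signal can reach the detector. Let $M(\Omega)$ be the mass on these lines, from
the top of the atmosphere to the point where they leave that region. Let $T$ be
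the observation time, and let $J(\Omega)=\int dE\,E\,d\Phi/dE$ be the mean energy
flux per steradian of the neutrinos to which the detector is sensitive, summed
over species.

\medskip\noindent\textbf{Result 2.} {\it Every analysis satisfies
\begin{equation}
\sqrt{\mathcal P}\le\sqrt\alpha+\sqrt{1-e^{-N'}},\qquad
N'=\epsilon^2\,\frac{G_F^2}{\pi}\,T\int d\Omega\,M(\Omega)J(\Omega).
\label{res2}
\end{equation}
In particular, a $5\sigma$ discovery with probability one half requires
$N'\ge0.69$.}

\medskip
To prove this, we let the observer see the complete history $h$ of every incident
neutrino, including the position and the partonic variables $\omega=(c,x,y)$ of
every interaction. Real data are a random function of these histories, with the
same law in both theories. Any real analysis is therefore described by a
probability $\varphi\in[0,1]$ of a claim, given the histories.

Consider one neutrino of energy $E$ that crosses a column of $X$ nucleons per
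unit area. In theory $k=0,1$ its history has the density
\begin{equation}
p_k(h)=C(h)\,\prod_j\frac{d\sigma^k}{d\omega}(\omega_j)\,
\exp\Big(-\int_0^XdX'\sum_\nu\sigma^k\Big).
\label{hist}
\end{equation}
The product runs over the neutrino interactions. The sum runs over the neutrinos
present at depth $X'$, including regenerated ones. The factor $C(h)$ collects
everything common to both theories.

Introduce an auxiliary theory with $d\tilde\sigma=\sqrt{d\sigma^0d\sigma^1}$.
Since $\big||A^1|-|A^0|\big|\le|A'|$ in every channel,
\begin{equation}
\frac{\sigma^0+\sigma^1}{2}=\tilde\sigma+\frac{H^2}{2},\qquad
H^2\equiv\int\big(\sqrt{d\sigma^1}-\sqrt{d\sigma^0}\big)^2
\le\sigma'\le\epsilon^2\sigma_F .
\end{equation}
The geometric mean of the two densities~(\ref{hist}) is then
\begin{equation}
\sqrt{p_0p_1}=\tilde p\,\exp\Big(-\frac12\int_0^XdX'\sum_\nu H^2\Big),
\end{equation}
where $\tilde p$ is the history density of the auxiliary theory.

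At any depth, the neutrinos together carry at most the energy $E$. Because
$\sigma_F$ is linear in energy, $\sum_\nu H^2\le\epsilon^2\sigma_F(E)$ for every
history. The total interaction rate is bounded in the same way, so $\tilde p$
integrates to one. Hence
\begin{equation}
\int dh\,\sqrt{p_0p_1}\ge e^{-\epsilon^2\sigma_F(E)X/2}.
\end{equation}

Given the incident neutrinos, the histories are independent and their overlaps
multiply. The incident neutrinos have the same distribution in both theories, and
the mean of the sum of their $\epsilon^2\sigma_F(E)X$ is $N'$. By Jensen's
inequality, the overlap $B$ of the two distributions for the whole experiment
satisfies
\begin{equation}
B\ge e^{-N'/2}.
\label{overlap}
\end{equation}

Finally, split $B$ with the weights $\varphi$ and $1-\varphi$, and apply the
Cauchy--Schwarz inequality to each part. With $\alpha=\sin^2\theta_0$,
$\mathcal P=\sin^2\theta_1$ and both angles in $[0,\pi/2]$,
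\begin{equation}
B\le\sqrt{\alpha\mathcal P}+\sqrt{(1-\alpha)(1-\mathcal P)}
=\cos(\theta_1-\theta_0).
\end{equation}
If $\theta_1\le\theta_0$ there is nothing to prove. Otherwise
$\sqrt{\mathcal P}\le\sin\theta_0+\sin(\theta_1-\theta_0)
\le\sqrt\alpha+\sqrt{1-B^2}$, and Eq.~(\ref{overlap}) completes the proof.

The bound is of second order in $\epsilon$, although the cross sections change at
first order. Interference thus cannot lift the overlap loss above the value set by
the squared new amplitude alone.

Equation~(\ref{res2}) cannot be improved without further input, such as measured
PDFs or the value of $\alpha_s$. To see this, take the limits $\alpha_s\to0$ and
$Q_0^2/s\to0$, and let the valence quarks carry all the momentum. Consider a very
heavy $W'$ that mediates only the left-handed transition $\nu_\mu d\to\tau^-u$,
and a Poisson flux of $\nu_\mu$ on a thin target. Then
$\sigma'=\epsilon^2\sigma_F$, and the SM produces no primary $\tau$. Claiming a
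discovery when one is seen gives $\alpha=0$ and $\mathcal P=1-e^{-N'}$, which is
equality in Eq.~(\ref{res2}).

\subsection{Earth-skimming neutrinos}

Result~2 holds in every direction. For Earth-skimming neutrinos it is weak,
because $M(\Omega)$ then includes long chords of rock whose interactions are not
observed. A bound in terms of the accepted events is more useful there.

We now consider DIS only, with couplings that conserve lepton flavor. We assume
that the development and detection of an event depend on each neutrino vertex
only through its position, its type $i$ and its inelasticity $y$. This is the
usual description of tau propagation~\cite{Huang}. Accordingly, we sum over $x$
and $c$ in each history.

For the vertices $j$ of a history, define
\begin{equation}
d_j^2=\frac{\epsilon_i^2\,\sigma_F}{d\sigma^0_i/dy}\bigg|_j,\qquad
D^2=\max\frac{(\epsilon_{\rm CC}^2+\epsilon_{\rm NC}^2)\,\sigma_F}{\sigma^0},
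\end{equation}
where the maximum is over the neutrinos in the history. Let
$\eta=\int dX\sum_\nu\sigma^0$ be their SM optical depth. Apart from the
$\epsilon_i$, these are all SM quantities.

\medskip\noindent\textbf{Result 3.} {\it Suppose that the neutrinos arrive as a
Poisson process and that all $d_j<1$. Let $N$ be the expected number of accepted
events in the SM, and let $\langle\cdot\rangle$ be the average over them. Every
analysis of this sample satisfies
\begin{equation}
\mathcal P\le\sqrt\alpha\,
\exp\Big[\frac N2\big\langle(e^\ell-1)^2\big\rangle\Big],\qquad
\ell=\sum_j\frac{2d_j}{1-d_j}+(2D+D^2)\,\eta .
\label{res3}
\end{equation}
A $5\sigma$ discovery with probability one half requires
$N\langle(e^\ell-1)^2\rangle\ge13.6$.}

\medskip
By Eq.~(\ref{hist}), the likelihood ratio of a history is
\begin{equation}
L=\prod_j\frac{d\sigma^1_i/dy}{d\sigma^0_i/dy}\bigg|_j\,
\exp\Big(-\int dX\sum_\nu(\sigma^1-\sigma^0)\Big).
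\end{equation}
Result~1 places each factor of the product between $(1-d_j)^2$ and $(1+d_j)^2$.
It also gives $|\sigma^1-\sigma^0|\le(2D+D^2)\sigma^0$. Using
$-\ln(1-d)\le d/(1-d)$, we obtain $|\ln L|\le\ell$ and hence
$|L-1|\le e^\ell-1$.

The accepted histories form Poisson processes with intensities $d\lambda$ in the
SM and $L\,d\lambda$ in the extended theory, where $\int d\lambda=N$. The
likelihood ratio of the whole sample is
$\Lambda=e^{-\int(L-1)d\lambda}\prod L$. Summing over the number of events gives
the SM expectation value
\begin{equation}
\mathbb E_0[\Lambda^2]=\exp\int\big[L^2-1-2(L-1)\big]d\lambda
=\exp\int(L-1)^2d\lambda .
\end{equation}
Equation~(\ref{res3}) now follows from
$\mathcal P=\mathbb E_0[\varphi\Lambda]\le
\sqrt{\mathbb E_0[\varphi^2]\,\mathbb E_0[\Lambda^2]}$ and
$\mathbb E_0[\varphi^2]\le\alpha$.

\section{Numerical results}

The numbers in this section are direct evaluations of the formulas above. No
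simulation is involved.

We first apply Result~2 to down-going neutrinos. For an isotropic flux over
$2\pi$~sr and a direction-averaged mass $M$, it gives
$N'=2\epsilon^2G_F^2MTJ$, or
\begin{equation}
N'=1.88\cdot10^3\,\epsilon^2\,\mathcal E,\qquad
\mathcal E=\frac{M}{10^{15}\,{\rm g}}\;\frac{T}{10\,{\rm yr}}\;
\frac{J}{10^{-7}\,{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}}.
\end{equation}
The reference mass is that of 1~km$^3$ of water. To motivate the reference flux,
recall the Auger limit
$E^2d\Phi/dE<4.4\cdot10^{-9}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ per flavor for
an $E^{-2}$ spectrum between 0.1 and 25~EeV~\cite{Auger}. Three flavors at this
limit carry $J=7\cdot10^{-8}$ in the same units.

A $5\sigma$ discovery with probability one half therefore requires
\begin{equation}
\epsilon\ge0.019\,\mathcal E^{-1/2}\quad\text{in any model},\qquad
M'\le0.80\,{\rm TeV}\cdot\mathcal E^{1/4}\quad\text{in the SSM}.
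\label{reach}
\end{equation}
Table~\ref{tab1} shows three benchmarks. For Auger we take twice the mass of the
air above its 3000~km$^2$, to allow for lines that enter from the side. The last
row is a round figure for a 500~km$^2$ array on a 3~km ice sheet.

All three ceilings lie below the LHC limit. Reaching 6~TeV requires
$\mathcal E>3\cdot10^3$, whatever the detection technique. Because of the fourth
root in Eq.~(\ref{reach}), a tenfold larger flux raises the mass ceilings by only
a factor of 1.8.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
Target & $M$ [$10^{15}$ g] & $T$ [yr] & Ceiling on $M'$ &
$\mathcal P$ at $M'=6$ TeV\\
\hline
Air above Auger & 60 & 20 & 2.7 TeV & $\le2.6\%$\\
Ten times larger array & 600 & 20 & 4.8 TeV & $\le24\%$\\
Radio array on ice & 2000 & 10 & 5.4 TeV & $\le36\%$\\
\hline
\end{tabular}
\caption{Limits on any $5\sigma$ search for SSM bosons with down-going neutrinos
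at the reference energy flux. They hold for a perfect detector and for all PDFs,
spectra and flavor compositions. The entries are rounded upward.}
\label{tab1}
\end{table}

Result~3 needs the SM cross sections as input. For illustration we use the fits
of Gandhi et al.~\cite{GQRS},
$\sigma^0_{\rm CC}=5.53\cdot10^{-36}\,{\rm cm^2}\,(E/{\rm GeV})^{0.363}$ and
$\sigma^0_{\rm NC}=2.31\cdot10^{-36}\,{\rm cm^2}\,(E/{\rm GeV})^{0.363}$.
In the approximation of equal quark and antiquark densities, Eq.~(\ref{dis})
makes $d\sigma^0/dy$ equal to $s[1+(1-y)^2]$ times a function of $ys$. The power
law then corresponds to
\begin{equation}
\frac{d\sigma^0_i}{dy}=\frac{\sigma^0_i}{4.47}\,y^{-0.637}\big[1+(1-y)^2\big].
\end{equation}
In the SSM this gives
\begin{equation}
D\simeq42\,r\Big(\frac{E}{\rm EeV}\Big)^{0.32},\qquad
d_{\rm CC}\simeq\frac{83\,r}{\sqrt{1+(1-y)^2}}
\Big(\frac{yE}{\rm EeV}\Big)^{0.32},\qquad
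d_{\rm NC}\simeq1.21\,d_{\rm CC}.
\end{equation}

Table~\ref{tab2} lists the resulting minimal event numbers for three classes of
samples. The absence of candidates at Auger implies $N\lesssim2.4$ at 90\%
confidence. Even with $N=10$ and the least restrictive class in the table,
Eq.~(\ref{res3}) gives $\mathcal P<10^{-3}$.

\begin{table}[h]
\centering
\begin{tabular}{lllc}
\hline
Primary energy & Neutrino vertices & Optical depth & Events required\\
\hline
$E\le1$ EeV & one CC vertex, $y\le0.2$ & $\eta\le2$ & $>6500$\\
$E\le1$ EeV & at most two, any $y$ & $\eta\le4$ & $>650$\\
$E\le10$ EeV & at most two, any $y$ & $\eta\le4$ & $>120$\\
\hline
\end{tabular}
\caption{Expected number of events needed for a $5\sigma$ discovery with
probability one half in the SSM at $M'=6$~TeV, for samples confined to the stated
ranges. The SM input is the power-law approximation described in the text.}
\label{tab2}
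\end{table}

For the total DIS cross section, Result~1 limits the relative change to $2D+D^2$.
This is 1.5\% at $E=1$~EeV and $M'=6$~TeV. For that single observable, the direct
calculation with a fixed model and fixed PDFs~\cite{Jezo,Lyonnet} gives a smaller
number. Our limit instead covers every model with the same contact strengths, and
all PDFs that give the same SM cross section.

\section{Outlook}

We have extended the benchmark conclusion of Refs.~\cite{Jezo,Lyonnet} to an
upper limit on every possible search. No knowledge of the PDFs at small $x$ and no
choice of observable can take the reach for $W'$ and $Z'$ bosons beyond
Eq.~(\ref{res2}). The ceiling on the mass scale grows only as the fourth root of
target mass, time and energy flux. At the reference flux, it lies more than a
factor of two below the LHC limit for sequential bosons interacting in the air
above Auger.

The derivation is restricted to the LO parton model with linear evolution. It does
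not cover nonlinear saturation effects, $s$-channel leptoquarks, or the emission
of real $W'$ and $Z'$ bosons in DIS. The sum rule~(\ref{ray}) extends to any
momentum-conserving evolution that preserves positivity and has
$\int_0^\zeta dz\,z\sum_aP_{ab}(z)\ge0$ for all $\zeta<1$. Checking this
condition at next-to-leading order, and including the coefficient functions,
would be the natural next step. The proof of Result~2 uses only
Eq.~(\ref{lin}), so it applies to any other interaction for which such a linear
bound can be established.

\end{document}
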